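\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
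\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Abar}{\overline{\mathcal{A}}_g^{\mathrm{Ale}}}

\begin{document}

\begin{abstract}
Han, Kass and Satriano proved that on each of Smyth's alternative compactifications of $\cM_{g,n}$, the Torelli map extends over the quasi-separating axis-like curves. We give a short proof of their theorem. We resolve the Torelli map inside a space of stable maps, observe that it is constant on the fibers because three points on a line have no moduli, and descend it by proper base change. No stability condition enters the argument, so it applies to the algebraic stack of all quasi-separating axis-like curves at once.
\end{abstract}

\title{Extending the Torelli map over axis-like curves via stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

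\section{Introduction}\label{sec:intro}

Sending a smooth curve $C$ of genus $g$ to $\mathrm{Pic}^{g-1}(C)$ with its theta divisor defines the Torelli map $t_{g,n}\colon\cM_{g,n}\to\cA_g$. To extend this map over a class of singular curves, one needs limits of Jacobians that depend only on the limiting curve. Such limits exist for nodal curves. Following work of Mumford and Namikawa \cite{Nam76}, Alexeev \cite{Ale02,Ale04} constructed a modular compactification $\Abar$ of $\cA_g$ and extended the Torelli map to a morphism $\Mbar_{g,n}\to\Abar$.

Other compactifications of $\cM_{g,n}$ allow worse singularities. Schubert's \cite{Sch91} allows cusps, and Alexeev and Brunyate \cite{AB12} showed that the Torelli map does not extend over them. Smyth \cite{Smy13} constructed a compactification $\Mbar_{g,n}(\cZ)$ for every \emph{extremal assignment} $\cZ$. Han, Kass and Satriano \cite{HKS24} found that on each of these the Torelli map does extend over the following curves.

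\begin{definition}\label{def:qs}
A singular point $x$ of a curve $C$ is an \emph{$m$-axis point} if
\[
\widehat{\OO}_{C,x}\cong k[[u_1,\dots,u_m]]/(u_iu_j: i\neq j),
\]
and $C$ is \emph{axis-like} if it has no other singularities. A branch at $x$ is \emph{separating} if, in the normalization of $C$ at $x$, its connected component contains no other point over $x$. An axis-like curve is \emph{quasi-separating} if each singular point has at most three non-separating branches.
\end{definition}

The last condition rephrases \cite[Definitions 5.2 and 5.3]{HKS24}. There one asks that at most one connected component carry several branches, and that it carry at most three. The two conditions agree because two such components would give four non-separating branches.

Call a pointed axis-like curve \emph{stable separating} if all branches at its non-nodal singularities are separating, and every rational component of its normalization has at least three special points, one of which is a marking or a non-separating branch. We reprove the two main theorems of \cite{HKS24}. Throughout, $g\ge2$ or $g,n\ge1$.

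\begin{theorem}[{\cite[Theorem 1.2]{HKS24}}]\label{thm:F}
The stable separating axis-like curves form a normal proper Deligne--Mumford stack $\Mbar_{g,n}(\sF)$, and $t_{g,n}$ extends uniquely to a morphism $\Mbar_{g,n}(\sF)\to\Abar$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.7]{HKS24}}]\label{thm:Z}
For every extremal assignment $\cZ$, the quasi-separating axis-like curves form a normal open substack $\cM_{g,n}(\cZ)^{\textup{qs-axis}}$ of $\Mbar_{g,n}(\cZ)$, and $t_{g,n}$ extends uniquely to a morphism
\[
t^{\cZ}_{g,n}\colon\cM_{g,n}(\cZ)^{\textup{qs-axis}}\to\Abar.
\]
\end{theorem}

Both follow from a statement that does not mention $\cZ$. Let $\cV_{g,n}$ be the reduced closure of $\cM_{g,n}$ in the algebraic stack of all $n$-pointed curves of genus $g$.

\begin{theorem}\label{thm:main}
The quasi-separating axis-like curves in $\cV_{g,n}$ form a normal open substack $\cQ_{g,n}$, and $t_{g,n}$ extends uniquely to a morphism $\cQ_{g,n}\to\Abar$. This morphism sends $C$ to the canonical compactified Jacobian of any nodal curve obtained by replacing each $m$-axis point of $C$ with $m\ge3$ by a stable $m$-pointed curve of genus zero.
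\end{theorem}

\subsection*{Main techniques: stable maps and rigidity}

The proof in \cite{HKS24} rests on a general extension theorem for stacks that are locally algebraically simply connected in the sense of Koll\'ar \cite{Kol93}. That theorem is proved using resolution of singularities and purity of the branch locus. To apply it, the authors construct contraction morphisms from open substacks of $\Mbar_{g,n}$, lift them to universal curves, and compute their fibers. They then compare all stable models of a curve by a case analysis and the Torelli theorem of Caporaso and Viviani \cite{CV11}.

Our proof needs none of these steps. It consists of three observations.

First, after embedding a family of curves in projective space, we can take the closure of its smooth members in the space of stable maps. This closure is proper over the base and maps to $\Abar$ by construction. A genus count shows that each of its fibers lies in the image of a product of spaces $\overline{M}_{0,m}$.

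Second, it suffices to evaluate the Torelli map at general points of such a product. There each axis point is replaced by one line. After the separating nodes are normalized, the line is attached at no more than three points, so it contributes no moduli.

Third, descent to the base follows from a rigidity lemma whose proof takes a few lines. Call a morphism \emph{constant} if it factors through $\Spec k$. For a morphism to a stack, this is stronger than having one point as its image.

\begin{lemma}[Rigidity]\label{lem:rigidity}
Let $\pi\colon X\to S$ be a proper morphism of varieties that is an isomorphism over a dense open set $U$, and suppose that $S$ is normal. Let $\tau\colon X\to\cY$ be a morphism to a separated Deligne--Mumford stack. If $\tau$ is constant on $(X_s)_{\mathrm{red}}$ for every $s\in S(k)$, then $\tau|_U$ extends to a morphism $S\to\cY$, which sends $s$ to $\tau(X_s)$.
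\end{lemma}

The underlying geometric picture is due to Han, Kass and Satriano: the stable models of an axis-like curve are parameterized by a simply connected product of spaces $\overline{M}_{0,m}$, and in the quasi-separating case they share one compactified Jacobian. Like them, we use Alexeev's morphism, the product formula for compactified Jacobians at separating nodes, and a normality theorem of Polishchuk and Rains \cite{PR24}. These are stated in Section~\ref{sec:prelim}. No result of \cite{HKS24} is used.

Lemma~\ref{lem:rigidity} is a version of the classical rigidity lemma for schemes. Its proof spreads out a lift to an affine \'etale chart from one fiber. The same device is used for good and adequate moduli spaces in \cite{Lan26}, following \cite{AHR}.

\subsection*{Outline}
Section~\ref{sec:prelim} states the results we quote, and Section~\ref{sec:rigidity} proves Lemma~\ref{lem:rigidity}. Section~\ref{sec:models} describes the resolution by stable maps and proves that $\cQ_{g,n}$ is open. The three theorems are proved in Section~\ref{sec:torelli}.

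\subsection*{Conventions}
The base field $k$ is algebraically closed of characteristic zero. Stacks are locally of finite type over $k$, varieties are integral, and points are $k$-points. Curves are reduced, connected and projective, and genus means arithmetic genus. As in \cite{HKS24}, marked points are distinct and smooth. Uniqueness of an extension means uniqueness up to a unique $2$-isomorphism compatible with the given identifications on the open substack. For a point $x$ of a curve, $m_x$ is the number of branches and $\delta_x$ is the $\delta$-invariant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smyth's compactifications}
An extremal assignment $\cZ$ selects a proper, automorphism-invariant set of vertices in each stable graph of type $(g,n)$. One requires that under every contraction of edges $\Gamma\to\Gamma'$, a vertex of $\Gamma'$ is selected exactly when all of its preimages are. Smyth \cite[Theorem 1.9]{Smy13} attaches to $\cZ$ a proper Deligne--Mumford stack $\Mbar_{g,n}(\cZ)$. Its points are the smoothable curves obtained from stable curves by contracting each connected component of the selected subcurve. A component of genus $h$ with $m$ attaching nodes becomes a point $x$ with $m_x=m$ and $\delta_x=h+m-1$. The open locus of $\Mbar_{g,n}(\cZ)$ where the markings are distinct and smooth is, by construction, an open substack of $\cV_{g,n}$.

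\subsection{Compactified Jacobians}
For a nodal curve $D$, let $P(D)$ denote its canonical compactified Jacobian in degree $p_a(D)-1$, together with the theta divisor and the action of the generalized Jacobian.

\begin{theorem}\label{thm:alexeev}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{Ale02}, \cite[\S5]{Ale04})} The stack $\Abar$ is proper and Deligne--Mumford, and $t_{g,n}$ extends to a morphism $\overline{t}_{g,n}\colon\Mbar_{g,n}\to\Abar$ sending a pointed curve $D$ to $P(D)$.
\item \textup{(\cite[Remark 1.3.1, Corollary 1.3.3]{CV11})} The isomorphism class of $P(D)$ is unchanged by stabilization. Moreover $P(D)\cong\prod_iP(D_i)$, where the $D_i$ are the connected components of positive genus of the normalization of $D$ at its separating nodes.
\end{enumerate}
\end{theorem}

\subsection{Deformations of axis points}

\begin{theorem}[{\cite[Theorem B]{PR24}}]\label{thm:PR}
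The base of the miniversal deformation of an $m$-axis point is normal.
\end{theorem}

\begin{corollary}\label{cor:normal}
The stack $\cV_{g,n}$ is normal at every axis-like curve.
\end{corollary}

\begin{proof}
The deformation space of a pointed curve is formally smooth over the product of the deformation spaces of its singularities (see, for example, \cite[Lemma 2.1]{Smy11}). So the stack of all pointed curves is normal near an axis-like point of $\cV_{g,n}$. It is then locally integral there, and hence agrees with $\cV_{g,n}$ near that point.
\end{proof}

\subsection{Stable maps}\label{subsec:stablemaps}
The stack $\cK=\Mbar_{g,n}(\PP^r,d)$ of stable maps is proper and Deligne--Mumford, has a projective coarse space $K$, and has a stabilization morphism to $\Mbar_{g,n}$; see \cite{BM96,FP97,AO01}. Composing with $\overline{t}_{g,n}$ gives
\[
\tau\colon\cK\to\Abar,\qquad (D\to\PP^r)\mapsto P(D).
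\]
If $S$ is a scheme, then a closed substack of $S\times\cK$ whose points have trivial automorphism groups is an algebraic space finite over $S\times K$, and is therefore a scheme.

\section{Rigidity lemma for stacks}\label{sec:rigidity}

We begin with the standard fact that extending a morphism from a normal stack is a local problem; compare \cite[Proposition A.1]{FMN10}.

\begin{lemma}\label{lem:local}
Let $\cU$ be a dense open substack of a normal algebraic stack $\cX$, and let $\cY$ be a separated Deligne--Mumford stack. A morphism $\cU\to\cY$ has at most one extension to $\cX$. It has one if it does after pullback to a smooth cover of $\cX$.
\end{lemma}

\begin{proof}
The diagonal of $\cY$ is finite. So the isomorphisms between two extensions are represented by a finite morphism to $\cX$, which has a given section over $\cU$. By normality this section extends uniquely to $\cX$. Applying this uniqueness on the double and triple overlaps of a smooth cover gives a descent datum for the local extensions.
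\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigidity}]
Fix $s\in S(k)$. Choose an \'etale morphism $V\to\cY$ from an affine scheme whose image contains $\tau(X_s)$. The lifts of $\tau$ to $V$ form a sheaf of sets $L$ on the small \'etale site of $X$, represented by the \'etale $X$-scheme $X\times_{\cY}V$. Since $\tau$ is constant on $(X_s)_{\mathrm{red}}$, this sheaf has a section over $(X_s)_{\mathrm{red}}$, and hence over $X_s$.

Proper base change for sheaves of sets \cite[XII, Th\'eor\`eme 5.1(i)]{SGA4} says that the stalk of $\pi_*L$ at $s$ is $\Gamma(X_s,L|_{X_s})$. Thus $s$ has an affine \'etale neighborhood $S'$ such that $\tau$ lifts to a morphism $X\times_SS'\to V$. Since $S$ is normal, $\pi_*\OO_X=\OO_S$. Since $V$ is affine, the lift therefore factors through $S'$. The composite $S'\to V\to\cY$ extends $\tau|_U$ and has the stated value at $s$. These local extensions glue by Lemma~\ref{lem:local}.
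\end{proof}

\section{Stable models of axis-like curves}\label{sec:models}

\subsection{Resolution by stable maps}\label{subsec:resolution}
Families of curves are \'etale locally projective. So $\cV_{g,n}$ is covered by smooth morphisms from connected affine schemes $S$ over which the universal curve embeds as $\cC\subset\PP^r_S$, with fibers of some degree $d$. Fix such a chart. It is reduced, and the locus $U\subset S$ of smooth fibers is open and dense.

The embeddings of the smooth fibers define a section
\[
\sigma\colon U\to U\times\cK.
\]
This is a closed immersion, because $\cK$ is separated and an embedding has no nontrivial automorphisms as a stable map. Let $X$ be the reduced closure of $\sigma(U)$ in $S\times\cK$. The projection $\pi\colon X\to S$ is proper and is an isomorphism over $U$, so it is surjective.

\begin{definition}
A \emph{model} of a pointed curve $C\subset\PP^r$ of genus $g$ is a stable map $\phi\colon D\to C$ of genus $g$ that respects the markings, has connected fibers, and is an isomorphism over the complement of a finite subset of $C$.
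\end{definition}

\begin{lemma}\label{lem:limit}
Every point of $X$ over $s\in S$ is a model of $\cC_s$.
\end{lemma}

\begin{proof}
The point is the image of $0$ under a morphism $T\to X$, where $(T,0)$ is a smooth connected affine curve and $T\smallsetminus0$ maps into $\sigma(U)$. This gives a family of stable maps $\Phi\colon\cD\to\PP^r_T$ which over $T\smallsetminus0$ is an isomorphism of pointed curves onto $\cC_T$. By flatness, $\Phi$ factors through $\cC_T$ and respects the markings. The surface $\cC_T$ is normal, since its fibers over $T$ are reduced and all but at most one are smooth. By Zariski's main theorem, the proper birational morphism $\cD\to\cC_T$ has connected fibers and is an isomorphism away from finitely many points of $\cC_T$. Now restrict to $0$.
\end{proof}

The next lemma is a familiar genus count; compare \cite[\S2]{Smy13}.

\begin{lemma}\label{lem:models}
Let $\phi\colon D\to C$ be a model, and put $Z_x=\phi^{-1}(x)_{\mathrm{red}}$ for $x\in C$.
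\begin{enumerate}
\item If $Z_x$ is a point, then $m_x\le2$. Otherwise $Z_x$ meets the rest of $D$ in one node for each branch at $x$, and this node is separating if and only if the branch is.
\item The curve $C$ is axis-like if and only if every one-dimensional $Z_x$ has genus zero.
\item If $C$ is axis-like, then $D$ is obtained by normalizing $C$ at each $x$ with $m_x\ge3$ and attaching a stable $m_x$-pointed curve of genus zero to the branches at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The union of the non-contracted components of $D$ is a partial normalization of $C$. Since $D$ is nodal, this union has at most two branches at any point, and it is smooth wherever it meets a contracted component. As $Z_x$ is connected, this gives the bound on $m_x$ and the description of the nodes. Suppose that $Z_x$ is a curve. Since $\phi$ has connected fibers, the connected components of $\overline{D\smallsetminus Z_x}$ correspond to those of the normalization of $C$ at $x$. This gives the last assertion.

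(ii) Let $\widetilde C$ be the normalization of $C$. By (i),
\[
\chi(\OO_D)=\chi(\OO_{\widetilde C})+\sum_x\bigl(\chi(\OO_{Z_x})-m_x\bigr),
\qquad\text{while}\qquad
\chi(\OO_C)=\chi(\OO_{\widetilde C})-\sum_x\delta_x.
\]
Both curves have genus $g$, so
\[
\sum_x h^1(\OO_{Z_x})=\sum_x(\delta_x-m_x+1).
\]
The ring $\OO_{C,x}$ lies in the ring of functions on $\widetilde C$ taking equal values at the points over $x$, and the latter has colength $m_x-1$ in the normalization. Hence $\delta_x\ge m_x-1$, with equality exactly when $x$ is smooth or an axis point. All terms on both sides are therefore nonnegative, and (ii) follows.

(iii) If $Z_x$ is a point, then $\phi$ is finite near it, and the local rings of $C$ and $D$ both have colength $m_x-1$ in their common normalization. So $\phi$ is an isomorphism near $x$. If $Z_x$ is a curve, then it has genus zero. By stability of $\phi$, it is stable when pointed by its $m_x$ attaching nodes and the markings it contains, so there are at least three of these. Since the markings of $C$ are distinct and smooth, this forces $m_x\ge3$, and $Z_x$ contains no marking.
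\end{proof}

\subsection{Openness of the quasi-separating locus}

\begin{proposition}\label{prop:open}
The quasi-separating axis-like curves form an open substack of $\cV_{g,n}$.
\end{proposition}

\begin{proof}
Call a stable map \emph{good} if each connected component of its contracted subcurve has genus zero and has at most three non-separating attaching nodes. By Lemmas~\ref{lem:limit} and~\ref{lem:models}, a point of $X$ over $s$ is good if and only if $\cC_s$ is quasi-separating axis-like. Since $\pi$ is closed and surjective, it suffices to show that good maps form an open subset of $\cK$.

Let $\Gamma$ be the dual graph of a good map, with its vertices labeled by genus and degree. The graph $\Gamma'$ of a nearby map is obtained from $\Gamma$ by contracting edges, and each remaining edge is separating in $\Gamma'$ if and only if it is so in $\Gamma$. A connected component of the degree zero part of $\Gamma'$ is the image of a subtree $Z'$ of a connected component $Z$ of the degree zero part of $\Gamma$. In particular it has genus zero.

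Let $e$ be a non-separating edge leaving $Z'$. Choose a cycle through $e$, and follow it from $Z'$ along $e$ until it first leaves the tree $Z$. The edge by which it leaves is non-separating, and this edge determines $e$ because $Z$ is a tree. So there are at most three such edges $e$, and the nearby map is good.
\end{proof}

\section{Extending the Torelli map over the quasi-separating locus}\label{sec:torelli}

\begin{proposition}\label{prop:constant}
Let $C\subset\PP^r$ be a quasi-separating axis-like pointed curve of genus $g$ and degree $d$. The models of $C$ are the points of a reduced closed subscheme $N\subset\cK$, and $\tau|_N$ is constant.
\end{proposition}

\begin{proof}
Put
\[
M=\prod_{m_x\ge3}\overline{M}_{0,m_x},
\]
where the markings in the factor for $x$ are indexed by the branches at $x$. Gluing the universal curves to the normalization of $C$ at these points gives a family of models over $M$, and hence a morphism $M\to\cK$. Let $N$ be its image, a reduced closed substack. By Lemma~\ref{lem:models}(iii), the points of $N$ are exactly the models of $C$.

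An isomorphism between two models is the identity on the non-contracted components, so it amounts to isomorphisms between the inserted pointed curves of genus zero. Thus models have no nontrivial automorphisms, and $M\to N$ is bijective. By Section~\ref{subsec:stablemaps}, $N$ is a scheme. The proper bijection $M\to N$ is finite, surjective and radicial. The smooth projective rational variety $M$ is simply connected, and therefore so is $N$ \cite[XI, Corollaire 1.2 and IX, Th\'eor\`eme 4.10]{SGA1}.

Now let $D$ be a model in the dense open set $\prod M_{0,m_x}$ of $M$, so that each inserted curve $Z_x$ is a line. The dual graph of $D$ does not depend on the point of this open set. Normalize $D$ at its separating nodes. By Lemma~\ref{lem:models}(i), the line $Z_x$ remains attached only to the non-separating branches at $x$, of which there are at most three. Any three distinct points of a line can be moved to any other three. So the isomorphism class of this partial normalization is independent of $D$. By Theorem~\ref{thm:alexeev}(ii), $\tau$ takes a single value $a$ on a dense open subset of $N$.

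The point $a$ is closed in $\Abar$, so $\tau$ maps all of $N$ to $a$. Since $N$ is reduced, $\tau|_N$ factors through the residual gerbe $B\Aut(a)$, and is thus given by a torsor under the finite group $\Aut(a)$. This torsor is trivial because $N$ is simply connected. Hence $\tau|_N$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:open} and Corollary~\ref{cor:normal}, $\cQ_{g,n}$ is open and normal. By Lemma~\ref{lem:local}, an extension is unique, and it suffices to construct one on each chart $S\to\cQ_{g,n}$ of the kind considered in Section~\ref{subsec:resolution}. Such an $S$ is a normal variety.

By Lemma~\ref{lem:limit}, the reduced fiber of $\pi\colon X\to S$ over a point $s$ lies in the scheme $N$ of models of $\cC_s$. In particular the points of $X$ have no nontrivial automorphisms, so $X$ is a variety. By Proposition~\ref{prop:constant}, the composite $X\to\cK\to\Abar$ is constant on each reduced fiber. Over $U$ this composite is the Torelli map of $\cC_U\to U$. Lemma~\ref{lem:rigidity} extends it to $S$, and the value at $s$ is $P(D)$ for any model $D$ of $\cC_s$.
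\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
The stack $\cM_{g,n}(\cZ)^{\textup{qs-axis}}$ is the intersection of $\Mbar_{g,n}(\cZ)$ with $\cQ_{g,n}$, and it is open in both. Restrict the morphism of Theorem~\ref{thm:main} to it. Uniqueness follows from Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
We use the assignment $\sF$ of \cite{HKS24}, which selects the unmarked vertices of genus zero that lie on no cycle (loops count as cycles). This set is invariant under automorphisms, and it is proper because $g\ge1$. Under a contraction of edges, a vertex is marked exactly when some preimage is. It has positive genus or lies on a cycle exactly when some preimage does. So $\sF$ is extremal.

Contracting the selected subcurve of a stable curve gives a stable separating axis-like curve. Conversely, such a curve is smoothable, since axis points are \cite[Lemma 1.17]{Smy13}, and it is the contraction of the stable curve obtained by inserting a line at each non-nodal singularity. Hence these curves are the points of the proper Deligne--Mumford stack $\Mbar_{g,n}(\sF)$. They are all quasi-separating, so Theorem~\ref{thm:Z} applies to the whole stack.
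\end{proof}

\begin{remark}
The compatibility with Alexeev's map in \cite[Theorems 6.10 and 6.11]{HKS24} is automatic. Suppose that $F$ is a morphism from an open substack of $\Mbar_{g,n}$ to $\cM_{g,n}(\cZ)^{\textup{qs-axis}}$ extending the identity of $\cM_{g,n}$. Then $t_{g,n}^{\cZ}\circ F\cong\overline{t}_{g,n}$ on that substack, by Lemma~\ref{lem:local}.
\end{remark}

\end{document}
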